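\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Every analytic, globally hyperbolic Brans-Dicke universe in $4D$ from scalar-vacuum in $5D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vacuum Brans-Dicke (BD) theory in $5D$ is known to induce a BD theory in $4D$ with a potential and effective matter. Its known accelerating power-law dust models require a coupling $\omega<-1$. We prove the global converse of this reduction. For every $\omega\neq-4/3$, and either signature of the extra dimension, every analytic, globally hyperbolic solution of $4D$ BD theory, with any potential and any matter, is induced in its entirety on a hypersurface of a $5D$ scalar-vacuum. No symmetry, smallness or asymptotic condition is needed. We also give, for every $\omega$, explicit $5D$ solutions in which all hypersurfaces orthogonal to the extra dimension carry the same flat FRW universe. This universe evolves from radiation domination, through dust domination, to accelerated expansion. Thus the induced theory admits the whole cosmic sequence with a constant $\omega$ that obeys the solar system bound.
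\end{abstract}

\newpage

\section{Introduction}

The expansion of the universe is accelerating today \cite{Riess,Perlmutter}, but it must have decelerated while the light elements and the galaxies were forming. A theory of gravity has to accommodate both stages, and it also has to pass the tests in the solar system. For Brans-Dicke (BD) theory \cite{BD} with a light scalar field, these tests demand $\omega>4\times10^4$ \cite{Cassini,Will}.

One proposal is that matter and the scalar potential both come from an empty $5D$ world. Following the induced-matter approach to general relativity \cite{WP}, and earlier reductions of BD theory \cite{Qiang,Aguilar}, Ponce de Leon \cite{PdL} rewrote the vacuum BD equations in $5D$ as BD equations in $4D$ with an effective energy-momentum tensor (EMT) and a potential. From separable solutions he obtained accelerating dust models, as well as distinct radiation models, for $-3/2<\omega<-1$. The conflict with the solar system bound was left open there. The passage from deceleration to acceleration had been listed as an open question in \cite{PdL2}. The reduction was later extended to any dimension \cite{RFM} and applied to other cosmologies (see the review \cite{Review}). A variant with a different definition of the potential again gave a negative range, $-4/3<\omega\leq-1.3151$, for the observed acceleration \cite{BFS}.

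Behind these results lies a general question: which $4D$ universes can be induced? Locally, the answer is known. The Campbell-Magaard theorem \cite{CM} embeds a neighborhood of any point of an analytic spacetime in a Ricci-flat $5D$ space. Anderson, Dahia, Lidsey and Romero \cite{ADLR} extended it to scalar fields with prescribed data, and so to BD theory. This is the result closest to ours. It gives no control over the size of the neighborhood, because the constraints are solved by a power series after division by a coefficient that may vanish. The lack of global solutions of the constraints is one of the objections raised in \cite{Anderson}, and it was suggested in \cite{LRTR} that global Ricci-flat embeddings may need more than one extra dimension. For compact Lorentzian $n$-manifolds such embeddings have been constructed in dimension $2n+2$ \cite{ADR}. A bundle-theoretic globalization with one extra dimension has been put forward in \cite{Katz}. It concerns embeddings of the metric alone in Einstein spaces, with no prescribed scalar field, and we do not use it.

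In this work we obtain two results. First, for $\omega\neq-4/3$, the \emph{whole} of any analytic, globally hyperbolic BD universe is induced by a $5D$ vacuum, together with its scalar field, potential and matter (Theorem 1). Second, for every $\omega$ there are explicit $5D$ vacua which induce, on \emph{every} hypersurface of a foliation, one and the same universe with radiation, dust and accelerated eras (Theorem 2).

Section 2 recalls the reduction and proves its converse. Section 3 constructs the cosmological solutions in $5D$, and section 4 works out their content in $4D$. Section 5 summarizes the results and their limits. Two technical steps of the proof of Theorem 1 are carried out in the Appendix.

\section{The dimensional reduction and its converse}

The vacuum BD equations in $5D$ can be written as\footnote{We use the conventions of \cite{RFM}. The spacetime signature is $(-,+,+,+)$, and $\epsilon=+1$ means a spacelike extra dimension. The signs of $\epsilon$ and $V$ are opposite to those of \cite{PdL}. Manifolds are connected and without boundary, ``analytic'' means real-analytic, and $\phi>0$.}
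\begin{equation}\label{bulk}
R^{(5)}_{AB}=\frac{\omega}{\phi^2}\nabla_A\phi\nabla_B\phi+\frac{1}{\phi}\nabla_A\nabla_B\phi,\qquad \nabla^2\phi=0 .
\end{equation}
We take the line element
\begin{equation}\label{metric}
dS^2=\gamma_{AB}dx^Adx^B=g_{\mu\nu}(x,y)dx^\mu dx^\nu+\epsilon\Phi^2(x,y)dy^2 ,
\end{equation}
and denote by $D_\mu$ the covariant derivative on a hypersurface $\Sigma_y$ of constant $y$. The reduced equations of \cite{PdL} are
\begin{align}
G^{(4)}_{\mu\nu}&=\frac{8\pi}{\phi}T_{\mu\nu}+\frac{\omega}{\phi^2}\Big[D_\mu\phi D_\nu\phi-\frac12g_{\mu\nu}(D\phi)^2\Big]+\frac{D_\mu D_\nu\phi-g_{\mu\nu}D^2\phi}{\phi}-g_{\mu\nu}\frac{V}{2\phi},\label{G4}\\
(3+2\omega)D^2\phi&=8\pi T^\mu_\mu+\phi V'(\phi)-2V(\phi).\label{wave4}
\end{align}
By the trace of (\ref{G4}), equation (\ref{wave4}) can be replaced with
\begin{equation}\label{W}
V'(\phi)=W\equiv R^{(4)}+\frac{2\omega}{\phi}D^2\phi-\frac{\omega}{\phi^2}(D\phi)^2 .
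\end{equation}
Multiplying (\ref{G4}) by $\phi$ and taking the divergence we also find
\begin{equation}\label{Bianchi}
16\pi D^\mu T_{\mu\nu}=(V'-W)D_\nu\phi .
\end{equation}

In \cite{PdL}, the induced $V'$ and $T_{\mu\nu}$ are expressed through $\Phi$ and derivatives with respect to $y$. Those expressions are (\ref{W}) and (\ref{G4}) rewritten with the help of (\ref{bulk}). Therefore the fields $g$ and $\phi$ on the hypersurface fix the induced potential, on the range of $\phi$, and the induced EMT. The only freedom is the integration constant, $V\to V+V_*$, $T_{\mu\nu}\to T_{\mu\nu}+V_*g_{\mu\nu}/16\pi$. To invert the reduction it is thus enough to extend a given pair $(g,\phi)$ to a solution of (\ref{bulk}).

In the rest of this section $(M,g)$ is an analytic, globally hyperbolic $4D$ spacetime, and $\phi$ is a positive analytic function on $M$.

\subsection{The constraints}

Let us set
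\begin{equation}
\psi=\ln\phi,\qquad \hat\gamma=\phi^{2/3}\gamma,\qquad h=\phi^{2/3}g,\qquad \kappa=\omega+\frac43\neq0 .
\end{equation}
Under this conformal transformation (\ref{bulk}) becomes
\begin{equation}\label{Einstein}
\hat R_{AB}=\kappa\,\partial_A\psi\,\partial_B\psi,\qquad \hat\nabla^2\psi=0 .
\end{equation}
We look for $\hat\gamma=h_{\mu\nu}(x,y)dx^\mu dx^\nu+\epsilon dy^2$, which corresponds to $\Phi=\phi^{-1/3}$. From now on in this section, and in the Appendix, indices, traces, div and grad refer to $h$. We define
\[
K=\tfrac12\partial_yh,\qquad P=K-(\tr K)h,\qquad \chi=\partial_y\psi,\qquad Q(P)=P^{\mu\nu}P_{\mu\nu}-\tfrac13(\tr P)^2 .
\]
Then $K=P-\frac13(\tr P)h$ and $Q(P)=K^{\mu\nu}K_{\mu\nu}-(\tr K)^2$. The Codazzi and Gauss equations give the constraints
\begin{equation}\label{constraints}
\dv P=\kappa\chi\,\grad\psi,\qquad Q(P)+\kappa\chi^2=F,
\end{equation}
where $F=-\epsilon\left(R[h]-\kappa h^{\mu\nu}\partial_\mu\psi\partial_\nu\psi\right)$ is a known analytic function on $M$. The remaining equations are
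\begin{align}
\epsilon\left[\partial_yK_{\mu\nu}+(\tr K)K_{\mu\nu}-2K_{\mu\lambda}K^\lambda_\nu\right]&=R_{\mu\nu}[h]-\kappa\,\partial_\mu\psi\,\partial_\nu\psi,\nonumber\\
\epsilon\left[\partial_y\chi+(\tr K)\chi\right]&=-\dv\grad\psi .\label{evolution}
\end{align}

$\bullet$ Suppose that (\ref{constraints}) has an analytic solution $(P,\chi)$ on all of $M$. The extension in $y$ is then standard \cite{ADLR}. Equations (\ref{evolution}) determine recursively the Taylor coefficients of $h$ and $\psi$ in $y$, as tensor fields on $M$. By the Cauchy-Kovalevskaya theorem the series converge near each point of $M\times\{0\}$. They therefore define a single analytic solution on a neighborhood of $M\times\{0\}$.

To see that the constraints propagate, let $\mathcal E_{AB}$ be the Einstein tensor of $\hat\gamma$ minus its scalar field source. Equations (\ref{evolution}) give $\mathcal E_{\mu\nu}=-\epsilon h_{\mu\nu}\mathcal E_{yy}$ and $\hat\nabla^A\mathcal E_{AB}=0$. This is a linear homogeneous Cauchy-Kovalevskaya system for $\mathcal E_{yB}$. Its data vanish by (\ref{constraints}), so $\mathcal E_{AB}=0$.

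The whole problem is thus to solve (\ref{constraints}) globally, with $h$ and $\psi$ prescribed.

\subsection{A transport form of the constraints}

We will solve the second constraint for $\chi$ and treat the first one as an evolution system.\footnote{Solving one constraint algebraically and evolving the others is also the strategy of Magaard \cite{CM} and of R\'acz \cite{Racz}, who eliminate a component of $K$. Eliminating $\chi$ instead makes the system semilinear, with a source that grows only linearly.} We use two published results.

(a) A globally hyperbolic spacetime, here $(M,h)$, is smoothly isometric to a product $\mathbb R\times\mathcal S$ with metric $-\beta dt^2+h_t$. Here $\beta$ is a positive function, and $h_t$ is a Riemannian metric on $\mathcal S$ for each $t$ \cite{BS}.

(b) Every smooth manifold has a compatible analytic structure, and every analytic manifold has a closed analytic embedding in a Euclidean space. Smooth maps between analytic manifolds can be approximated by analytic ones in the strong (Whitney) $C^1$ topology. In particular, diffeomorphic analytic manifolds are analytically diffeomorphic \cite{WG,Hirsch}.

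Accordingly, we identify $M$ analytically with $\mathbb R\times\mathcal S$, where $\mathcal S$ is a closed analytic submanifold of some $\mathbb R^m$. We write its points as $x=(\tau,z)$. The coordinate $\tau$ need not be the time $t$ of (a). Let $e_0=0$, and for $I=1,\dots,m$ let $e_I(z)$ be the orthogonal projection of the $I$-th unit vector of $\mathbb R^m$ onto $T_z\mathcal S$. We introduce
\begin{equation}
k_I=\partial_\tau+e_I,\qquad \vartheta^0=d\tau-\sum_{I\geq1}dz^I,\qquad \vartheta^I=dz^I\quad(I\geq1).
\end{equation}
These fields are analytic, $|e_I|\leq1$, and every tangent vector satisfies $X=\sum_I\vartheta^I(X)k_I$.

We now put
\begin{equation}\label{ansatz}
P=B+\sum_{I=0}^m u_I\,k_I\otimes k_I,\qquad \chi=\sqrt{\frac{F-Q(P)}{\kappa}},
\end{equation}
where $B$ is a symmetric tensor to be chosen and the $u_I$ are unknown functions. Since $\dv(u\,k\otimes k)=k(u)\,k+u\,\dv(k\otimes k)$, both constraints hold if
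\begin{equation}\label{transport}
k_I(u_I)=f_I(x,u)\equiv\vartheta^I\Big(\kappa\chi\,\grad\psi-\dv B-\sum_Ju_J\,\dv(k_J\otimes k_J)\Big)\qquad\mbox{(no sum on $I$)} .
\end{equation}

From a point $x=(\tau,z)$ we follow $k_I$ to the slice $\tau=0$ along the path
\begin{equation}\label{path}
x_I(\sigma)=\big((1-\sigma)\tau,\,z(\sigma)\big),\qquad \frac{dz}{d\sigma}=-\tau e_I(z(\sigma)),\qquad 0\leq\sigma\leq1,
\end{equation}
with $z(0)=z$. The function $r(x)=2|\tau|+|z|$ has compact sublevel sets in $M$, and
\begin{equation}\label{rdecay}
r(x_I(\sigma))\leq r(x)-\sigma|\tau| .
\end{equation}
Hence the paths exist for all $\sigma\in[0,1]$. With $u=0$ at $\tau=0$, the system (\ref{transport}) is equivalent to
\begin{equation}\label{integral}
u_I(x)=\tau\int_0^1f_I\big(x_I(\sigma),u(x_I(\sigma))\big)\,d\sigma .
\end{equation}

\subsection{Global solution}

The danger in (\ref{integral}) is that the radicand in (\ref{ansatz}) may reach zero. We avoid it by making $B$ grow so fast with $r$ that the correction accumulated along the paths always stays small compared with $B$. For this to work, $\dv B$ must be no larger than $B$ itself, however fast $B$ grows. Appendix A.1 shows that rapid oscillations make this possible. Below, norms of tensors refer to a fixed auxiliary Riemannian metric on $M$, and $|u|=\max_I|u_I|$.

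\paragraph{Lemma 1:} {\it There is a continuous function $C_0\geq1$ on $M$ with the following property. For every continuous function $A\geq1$ on $M$ there is an analytic symmetric tensor $B$ such that}
\begin{equation}\label{lemma}
-\mathrm{sgn}(\kappa)\,Q(B)>\frac{A^2}{C_0},\qquad |B|+|\dv B|<C_0A .
\end{equation}

It is essential that $C_0$ does not depend on $A$. Since $Q$ is quadratic, it follows that there are continuous functions $C_1$, $C_2$ on $M$, also independent of $A$, such that
\begin{equation}\label{C12}
|Q(P)-Q(B)|\leq C_1A|u|,\qquad |f_I(x,u)|\leq C_2A\qquad\mbox{for }|u|\leq A(x).
\end{equation}
These bounds hold for complex $u$ too, with either sign of the square root.

$\bullet$ We can now choose $A$. Take a continuous nondecreasing function $c(r)$ with
\begin{equation}
c(r(x))\geq\max\{1,\;4C_0C_1,\;4C_0|F|,\;C_2\}\qquad\mbox{at every }x\in M .
\end{equation}
It exists because the sublevel sets of $r$ are compact. Define
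\begin{equation}\label{weight}
A=2c(r)^2\exp\Big(2\int_0^rc(r')^2dr'\Big),\qquad U=\frac Ac ,
\end{equation}
and let $B$ be given by Lemma 1. Note that $A$ increases with $r$, that $A\geq c\geq1$, and that $\int_0^rA\,dr'<A/2c^2$.

For complex $u$ with $|u|\leq U(x)$, both $|F|$ and $|Q(P)-Q(B)|$ are at most $A^2/4C_0$. Consequently
\begin{equation}\label{radicand}
\mathrm{Re}\,\frac{F-Q(P)}{\kappa}>\frac{A^2}{2|\kappa|C_0},\qquad |f_I(x,u)|\leq cA .
\end{equation}
Thus the principal square root in (\ref{ansatz}) is holomorphic on this set. Moreover, by (\ref{rdecay}),
\begin{equation}\label{closing}
|\tau|\int_0^1(cA)(x_I(\sigma))\,d\sigma\leq c(r)\int_0^{r}A\,dr'<\frac12U(x),\qquad r=r(x).
\end{equation}
So the right-hand side of (\ref{integral}) preserves the bound $|u|\leq U$, with a factor two to spare. In Appendix A.2 we deduce from (\ref{radicand}) and (\ref{closing}) that successive approximations converge to a real analytic solution on all of $M$, with $|u|\leq U$. Then (\ref{ansatz}) is a global analytic solution of (\ref{constraints}). Together with section 2.1 this proves our main result.

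\paragraph{Theorem 1:} {\it Let $\omega\neq-4/3$ and $\epsilon=\pm1$. Let $(M,g)$ be an analytic, globally hyperbolic $4D$ spacetime and $\phi$ a positive analytic function on $M$. Then the vacuum equations (\ref{bulk}) have an analytic solution of the form (\ref{metric}), on a neighborhood of $\Sigma_0=M\times\{0\}$ in $M\times\mathbb R$, which induces $g$ and $\phi$ on all of $\Sigma_0$.}

{\it If $(g,\phi)$ solves the BD equations (\ref{G4})-(\ref{wave4}) with some potential $V$ and some EMT $T_{\mu\nu}$, then the reduction on $\Sigma_0$ returns this $V$, on the range of $\phi$, and this $T_{\mu\nu}$, for a suitable value of its integration constant.}

\medskip

$\bullet$ Within the analytic, globally hyperbolic class, the induced theory and $4D$ BD theory with unrestricted potential and matter therefore have exactly the same solutions. This includes universes with arbitrarily strong inhomogeneities and any spatial topology. The $5D$ extension is far from unique. By (\ref{radicand}), enlarging $c$ makes the normal derivative $\chi$ exceed any given continuous function.

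$\bullet$ The theorem also shows that the reduction itself needs a hypothesis. By (\ref{W}), a potential exists only if $W$ is a function of $\phi$ on the hypersurface, and (\ref{bulk}) does not guarantee this. For example, the pair $ds^2=-dt^2+t^{4/3}d{\bf x}^2$, $\phi=\exp(x^1)$, with $t>0$, is induced by a $5D$ vacuum. It has $W=\frac43t^{-2}+\omega t^{-4/3}$, which is not a function of $\phi$. The hypothesis does hold in FRW models with $\dot\phi\neq0$, to which we now turn.

\section{Non-separable scalar-vacuum cosmologies in $5D$}

Theorem 1 controls one hypersurface, and its bulk is not explicit. For flat FRW universes in which $\phi$ is a power of the scale factor we can control all the hypersurfaces, in closed form. In this section and the next, $\omega$ is arbitrary and $\epsilon=+1$.

We start from the static configuration
\begin{equation}\label{static}
dS^2=-a^{2n}dT^2+L_0^2a^{2l-2}da^2+a^2d{\bf x}^2,\qquad \phi=\phi_0a^s ,
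\end{equation}
where $a>0$ is a coordinate and $L_0$, $\phi_0$ are positive constants. Omitting the common factor $L_0^{-2}a^{-2l}$, the nonzero mixed components along $T$, along each $x^i$, and along $a$ are, respectively,
\begin{align*}
R^A_B:&\qquad n(l-n-3),\qquad l-n-3,\qquad l(n+3)-n^2-3,\\
\phi^{-1}\nabla^A\nabla_B\phi:&\qquad ns,\qquad s,\qquad s(s-l).
\end{align*}
Hence (\ref{bulk}) holds if $l=n+3+s$ and $l^2=n^2+3+(1+\omega)s^2$. For $s\neq-3$ this gives
\begin{equation}\label{exponents}
n=\frac{\omega s^2-6s-6}{2(3+s)},\qquad l=n+3+s .
\end{equation}
For $l\neq0$ this is the static power-law solution found in Case 2 of \cite{PdL}, where it reduces to empty space on the hypersurfaces $a=$ constant.

We use a different foliation, whose leaves move through (\ref{static}).\footnote{Describing an FRW universe as a hypersurface moving in a static bulk is familiar from brane cosmology \cite{CR,Kraus}. Dynamical hypersurfaces in induced-matter theory were studied in \cite{PdL3}, and \cite{PdL2} suggested them as a route to a varying deceleration parameter.} Let $H(a)$ be any smooth positive function and put $w=L_0a^lH(a)$. Introduce coordinates $(\xi,y)$ by
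\begin{equation}\label{change}
\xi-y=\int\frac{da}{a^{1+n}H\sqrt{1+w^2}},\qquad dT=d\xi+w^2\,d(\xi-y).
\end{equation}
The first relation makes $a$ a monotonic function of $\xi-y$. The second is then integrable, and the new coordinates cover the whole of (\ref{static}). We have $L_0a^{l-1}da=a^nw\sqrt{1+w^2}\,(d\xi-dy)$, and
\[
-\left[(1+w^2)d\xi-w^2dy\right]^2+w^2(1+w^2)(d\xi-dy)^2=-(1+w^2)d\xi^2+w^2dy^2 .
\]
Therefore the solution takes the form (\ref{metric}), namely
\begin{equation}\label{wave}
dS^2=-a^{2n}(1+w^2)\,d\xi^2+a^2d{\bf x}^2+a^{2n}w^2dy^2,\qquad \phi=\phi_0a^s,\qquad a=a(\xi-y).
\end{equation}
In general its coefficients are not products of a function of $\xi$ and a function of $y$.

On $\Sigma_y$ the proper time is given by $dt=a^n\sqrt{1+w^2}\,d\xi$. From (\ref{change}) we get
\begin{equation}\label{FRW}
ds^2=-dt^2+a^2d{\bf x}^2,\qquad \frac{\dot a}{a}=H(a),\qquad \phi=\phi_0a^s .
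\end{equation}
Nothing here depends on $y$. Thus any expansion history $H(a)>0$ is realized on all the hypersurfaces at once.

\section{The induced cosmology in $4D$}

Let $s\neq0,-2,-3$. Then $\phi$ is monotonic in $t$, so (\ref{W}) defines a potential, which is the same on every $\Sigma_y$. The induced EMT is that of a perfect fluid with density $\rho$ and pressure $p$. Substituting (\ref{FRW}) into (\ref{G4}) we obtain
\begin{align}
16\pi\rho+V&=(6+6s-\omega s^2)\,\phi H^2,\label{F1}\\
16\pi(\rho+p)&=-(2+s)\,\phi\Big(a\frac{dH^2}{da}+\lambda H^2\Big),\qquad \lambda\equiv\frac{2s\left[(1+\omega)s-1\right]}{2+s}.\label{F2}
\end{align}
In $4D$, the relation $\phi\propto a^s$ is a familiar ansatz for constructing potentials and exact solutions \cite{Arias,IA}, and the integration below is of that kind. Here the relation is dictated by the bulk (\ref{static}), and the resulting matter and potential are induced by it.

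\subsection{Radiation, dust and acceleration in one solution}

We ask for which $H(a)$ the induced matter is a mixture of radiation and dust,
\begin{equation}\label{matter}
\rho=\rho_ra^{-4}+\rho_ma^{-3},\qquad p=\tfrac13\rho_ra^{-4},
\end{equation}
with constant $\rho_r$, $\rho_m$. We restrict $s$ by
\begin{equation}\label{range}
0<|s|<1,\qquad (1+\omega)s^2<2(1+s).
\end{equation}
The second inequality says that $\lambda<2$. For \emph{every} $\omega$, all sufficiently small $s\neq0$ satisfy (\ref{range}).

With (\ref{matter}), equation (\ref{F2}) is linear in $H^2$. Its general solution is
\begin{equation}\label{Hubble}
H^2=H_0^2\left[\Omega_ra^{-4-s}+\Omega_ma^{-3-s}+\Omega_\phi a^{-\lambda}\right],
\end{equation}
where $H_0=H(1)$, the last term solves the homogeneous equation, and
\begin{equation}\label{densities}
16\pi\rho_r=\tfrac34(2+s)(4+s-\lambda)\phi_0H_0^2\Omega_r,\qquad 16\pi\rho_m=(2+s)(3+s-\lambda)\phi_0H_0^2\Omega_m .
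\end{equation}
Equation (\ref{F1}) then gives
\begin{align}
\frac{V(\phi)}{\phi_0H_0^2}={}&\frac{(3+2\omega)s^2}{4}\,\Omega_r\Big(\frac{\phi}{\phi_0}\Big)^{-4/s}+s\left[(1+\omega)s-1\right]\Omega_m\Big(\frac{\phi}{\phi_0}\Big)^{-3/s}\nonumber\\
&+(6+6s-\omega s^2)\,\Omega_\phi\Big(\frac{\phi}{\phi_0}\Big)^{1-\lambda/s}.\label{potential}
\end{align}
The matter (\ref{matter}) is conserved and $\dot\phi\neq0$, so (\ref{Bianchi}) yields $V'=W$. Thus (\ref{potential}) is indeed the potential defined by the reduction, and (\ref{matter}) is the induced EMT.

Now take $\Omega_r$, $\Omega_m$, $\Omega_\phi$ positive. By (\ref{range}) we have $4+s>3+s>2>\lambda$, so both densities are positive. The deceleration parameter $q=-a\ddot a/\dot a^2$ satisfies
\begin{equation}
q=-1+\frac12\langle j\rangle,\qquad \frac{dq}{d\ln a}=-\frac12\left(\langle j^2\rangle-\langle j\rangle^2\right)<0 ,
\end{equation}
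where the brackets average the exponents $j=4+s,\,3+s,\,\lambda$ with weights proportional to the three terms of (\ref{Hubble}). We have established the following.

\paragraph{Theorem 2:} {\it Let $\omega$ be any real number, let $s$ satisfy (\ref{range}), and let $\Omega_r$, $\Omega_m$, $\Omega_\phi$ be positive with sum one. Then (\ref{wave}), with (\ref{exponents}) and (\ref{Hubble}), solves the vacuum BD equations in $5D$ with a spacelike extra dimension. On every $\Sigma_y$ it induces the same flat FRW universe, for $0<a<\infty$, with the potential (\ref{potential}) and with radiation and dust of positive density. The deceleration parameter decreases strictly from $1+s/2>0$ as $a\to0$ to $\lambda/2-1<0$ as $a\to\infty$. In particular there is exactly one transition from deceleration to acceleration.}

\medskip

When $\Omega_r$ is small, the second term of (\ref{Hubble}) dominates over a long intermediate interval. This is a decelerating dust era, with $q\approx(1+s)/2$.

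\paragraph{The power-law models:} If $\Omega_r=\Omega_\phi=0$ and (\ref{range}) is dropped, then $q=(1+s)/2$ is constant. By (\ref{densities}), $\rho_m>0$ is equivalent to $6+7s-(1+2\omega)s^2>0$, that is,
\[
\omega<\frac{9q-2q^2-1}{(2q-1)^2}.
\]
This is the inequality found in \cite{PdL}, which forces $\omega<-1$ when $q<0$. It comes from omitting the homogeneous term in (\ref{Hubble}), as a pure power law must when $\lambda\neq3+s$.

\subsection{Large values of $\omega$}

For $\omega>0$ a simple admissible choice is $s=1/(1+\omega)$. It gives $\lambda=0$ and
\begin{align}
H^2&=H_0^2\left[a^{-s}\left(\Omega_ra^{-4}+\Omega_ma^{-3}\right)+\Omega_\phi\right],\nonumber\\
V&=(2+s)\phi_0H_0^2\Big[(3+s)\Omega_\phi\frac{\phi}{\phi_0}+\frac s4\,\Omega_r\Big(\frac{\phi}{\phi_0}\Big)^{-4/s}\Big].
\end{align}
There is no additive constant in $V$, in agreement with the choice made in \cite{PdL}. The term linear in $\phi$ acts in (\ref{G4}) as a cosmological constant.

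Let $H_\Lambda$ be the Hubble rate of the flat $\Lambda$CDM model with the same $H_0$ and density parameters. For $a\leq1$,
\begin{equation}
1\leq\frac{H^2}{H_\Lambda^2}\leq a^{-s}=\frac{\phi_0}{\phi} .
\end{equation}
As an illustration take $\omega=10^5$, which satisfies the Cassini bound. For $10^{-10}\leq a\leq1$, an interval that includes nucleosynthesis, $H^2/H_\Lambda^2$ differs from one by less than $2.4\times10^{-4}$. So does the ratio of the gravitational coupling $G\propto1/\phi$ to its present value. With $H_0=7\times10^{-11}\,\mathrm{yr}^{-1}$ the present drift is $\dot G/G=-sH_0\approx-7\times10^{-16}\,\mathrm{yr}^{-1}$. This is well inside the lunar laser ranging limit, which is of order $10^{-14}\,\mathrm{yr}^{-1}$ \cite{LLR}. For $\Omega_m=0.3$ and negligible $\Omega_r$, the present deceleration parameter is $q\approx-0.55$.

These models do not contradict the incompatibility between acceleration and large $\omega$ found in \cite{PdL2}, which was derived for solutions independent of $y$.

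\section{Summary}

The reduction of \cite{PdL} leads from a scalar-vacuum in $5D$ to a BD theory in $4D$. We have shown that it can be inverted globally. For $\omega\neq-4/3$, one extra dimension suffices to induce the whole of any analytic, globally hyperbolic BD universe, whatever its potential and matter. The corresponding statement was previously available near a single point \cite{ADLR}.

In cosmology, the restriction $\omega<-1$ belongs to the power-law models and not to the theory. For every $\omega$, including the ghost-free range $\omega>-4/3$ and the values required in the solar system, the solutions (\ref{wave}) induce radiation, dust and accelerated eras within one universe, on every hypersurface. This answers the questions about large $\omega$ and about the onset of acceleration raised in \cite{PdL,PdL2}, without a variable coupling or matter in $5D$.

The same results show that the $5D$ equations alone predict neither the potential nor the matter. In particular, $\Omega_\phi$ is an integration constant that characterizes the foliation, and we have not explained its observed value. A prediction would need a further principle that selects the bulk and the hypersurface.

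Theorem 1 has limits. Its bulk is a neighborhood of $\Sigma_0$ whose thickness may shrink at infinity. It need not share the symmetries of the $4D$ solution, and we claim neither completeness nor stability for it. The proof does not cover non-analytic data. Nor does it cover $\omega=-4/3$, where $\chi$ drops out of (\ref{constraints}) and the problem becomes that of a global Ricci-flat embedding.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Integrating the constraints}

\subsection*{A.1 The oscillating background}

Here we prove Lemma 1. The method is that of the corrugations of Nash and Kuiper \cite{NK}, developed by Gromov into convex integration \cite{Gromov}. Potentials for localized divergence-free waves were used by De Lellis and Sz\'ekelyhidi for the Euler equations \cite{DS}. In our case only finitely many corrugations act near each point, so the result is smooth.

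We may assume that $A$ is smooth, after replacing it with a smooth function between $A$ and $2A$. We use the splitting $h=-\beta dt^2+h_t$ of (a). Choose smooth functions $\eta_j:M\to[0,1]$, $j=1,2,\dots$, whose supports are compact and locally finite, and such that the sets $\{\eta_j=1\}$ cover $M$. We arrange that each support lies in a chart $(x^0=t,x^1,x^2,x^3)$, where the $x^i$ are coordinates on $\mathcal S$.

The letter $C$ will denote positive, locally bounded functions on $M$. They may depend on $h$, on the auxiliary metric and on the fixed choices above and in step I. They never depend on $A$, or on the numbers $\delta_j$ and $N$ introduced below.

\paragraph{I. The polarizations:} We first choose a bundle $\mathcal V$ of symmetric contravariant tensors on which $-\mathrm{sgn}(\kappa)Q$ is positive definite, and a nowhere vanishing section $X_0$ of it.

For $\kappa>0$, let $\mathcal V$ consist of the tensors $X=\partial_t\otimes v+v\otimes\partial_t$ with $dt(v)=0$. They are traceless, and $Q(X)=-2\beta\,h_t(v,v)$. Every $3$-manifold has a nowhere vanishing vector field, because it is either noncompact or has zero Euler characteristic. This provides $X_0$. In a chart, the components of $X$ are by definition $(v^1,v^2,v^3)$.

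For $\kappa<0$, consider the traceless symmetric tensors tangent to the slices. They form a bundle of rank five on which $Q$ is positive definite. A vector bundle of rank five over $\mathbb R\times\mathcal S$, with $\dim\mathcal S=3$, has two everywhere independent sections. (Restrict it to $\mathcal S$ and use twice that a generic section has no zeros when the rank exceeds three.) Orthonormalize them to get $E_+$, $E_\times$. Let $\mathcal V$ be their span and $X_0=E_+$. The components of $X=X_+E_++X_\times E_\times$ are $(X_+,X_\times)$.

In both cases $\|X\|_j$ denotes the Euclidean norm of the components in chart $j$. On the support of $\eta_j$ it is comparable, by fixed constants, to $|X|$ and to $|Q(X)|^{1/2}$.

\paragraph{II. Amplification:} Starting from $X_0$, we modify a nowhere vanishing section $X$ of $\mathcal V$ in stages $j=1,2,\dots$. At the beginning of stage $j$ choose a constant $\delta_j>0$ such that $\|X\|_j\geq\sqrt2\,\delta_j$ on the support of $\eta_j$. A stage consists of one or two steps. Each step uses a coordinate $x^k$ and a pair of current components of $X$, written as a complex function $b$:
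\begin{align*}
\kappa>0:&\qquad k=1,\;\; b=v^2+iv^3,\qquad\mbox{and then}\qquad k=2,\;\; b=v^3+iv^1;\\
\kappa<0:&\qquad k=0,\;\; b=X_++iX_\times .
\end{align*}
Let $E(b)$ be the element of $\mathcal V$ with this pair of components and no other. It is real-linear in $b$, and in every case
\begin{equation}\label{transverse}
E(b)^{k\nu}=0 .
\end{equation}
The step replaces $b$ with $\Lambda b$, where
\begin{equation}
\Lambda=1+\zeta^2\cos2\theta+2i\zeta\sqrt{1+\zeta^2}\,\sin\theta,\qquad \zeta=\frac{\eta_j\sqrt A}{(|b|^2+\delta_j^2)^{1/4}},\qquad \theta=Nx^k ,
\end{equation}
and $N$ is a large constant. Outside the support of $\eta_j$ nothing changes. A direct calculation gives $|\Lambda|^2=(1+\zeta^2)^2+4\zeta^4\sin^4\theta$, so that $1+\zeta^2\leq|\Lambda|\leq1+3\zeta^2$. Hence, for any $N$,
\begin{equation}\label{gain}
|b|\leq|\Lambda b|\leq|b|+3A,\qquad\quad |\Lambda b|\geq\frac{A}{\sqrt2}\quad\mbox{where }\eta_j=1\mbox{ and }|b|\geq\delta_j .
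\end{equation}

It follows that stage $j$ never decreases $\|X\|_j$ and increases it by at most $6A$. In particular $X$ still has no zeros. At the end of the stage, $\|X\|_j\geq A/\sqrt2$ wherever $\eta_j=1$. For $\kappa<0$ this is immediate from (\ref{gain}). For $\kappa>0$, at the start of the stage either $|v^2+iv^3|\geq\delta_j$ or $|v^1|\geq\delta_j$. In the first case the first step gives the bound. In the second case the second step gives it, because the first step leaves $v^1$ unchanged.

Near any point only a fixed finite set of stages acts, and the norms involved are comparable by fixed constants. Therefore the process defines a smooth section $X_\infty$, and
\begin{equation}\label{Xbounds}
|X|\leq CA\quad\mbox{after every step},\qquad\quad -\mathrm{sgn}(\kappa)\,Q(X_\infty)\geq\frac{A^2}{C}.
\end{equation}

\paragraph{III. The divergence:} The increment of $X$ in one step is $\Delta X=E((\Lambda-1)b)$. We approximate it by a tensor whose coordinate divergence is zero. Put
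\[
Y=N^{-2}E(\Pi b),\qquad \Pi=-\tfrac14\zeta^2\cos2\theta-2i\zeta\sqrt{1+\zeta^2}\,\sin\theta ,
\]
so that $\partial_\theta^2\Pi=\Lambda-1$. In the chart, with no sum over $k$, define
\begin{equation}
\Delta B^{\mu\nu}=\partial_k^2Y^{\mu\nu}-\delta^\mu_k\,\partial_k\partial_\alpha Y^{\alpha\nu}-\delta^\nu_k\,\partial_k\partial_\alpha Y^{\alpha\mu}+\delta^\mu_k\delta^\nu_k\,\partial_\alpha\partial_\beta Y^{\alpha\beta}.
\end{equation}
This tensor is symmetric, vanishes outside the support of $\eta_j$, and satisfies $\partial_\mu\Delta B^{\mu\nu}=0$ identically. Its covariant divergence therefore contains only Christoffel terms, and
\begin{equation}\label{divbound}
|\dv\Delta B|\leq C|\Delta B| .
\end{equation}

The functions $b$ and $\zeta$ are fixed before $N$ is chosen, so $\partial_k^2Y=\Delta X+O(1/N)$. By (\ref{transverse}), the sums over $\alpha$ and $\beta$ contain no derivative along $x^k$, so the other three terms are $O(1/N)$. Thus $\Delta B-\Delta X\to0$ uniformly as $N\to\infty$.

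Number all the steps consecutively, and let $\varepsilon_0\leq1$ be a positive continuous function on $M$. In the $i$-th step choose $N$ so large that $|\Delta B-\Delta X|\leq2^{-i}\varepsilon_0$. The locally finite sum $B=X_0+\sum\Delta B$ is smooth, and $|B-X_\infty|\leq\varepsilon_0$. From (\ref{Xbounds}), (\ref{divbound}) and $A\geq1$ we get
\[
|B|+|\dv B|\leq CA,\qquad |Q(B)-Q(X_\infty)|\leq C\varepsilon_0A^2 .
\]
The functions $C$ do not depend on the frequencies. We can therefore fix $\varepsilon_0$ in advance, independently of $A$, so small that the last error is at most half the lower bound in (\ref{Xbounds}). A locally bounded function lies below a continuous one, so (\ref{lemma}) holds with a continuous $C_0$ independent of $A$.

\paragraph{IV. Analyticity:} The inequalities (\ref{lemma}) are strict and involve only $B$ and its first derivatives. They thus define an open set in the strong $C^1$ topology. Write $B=\sum_{I,J}B(\vartheta^I,\vartheta^J)\,k_I\otimes k_J$, and use (b) to approximate the coefficients by analytic functions symmetric in $I,J$. This gives an analytic $B$ that satisfies (\ref{lemma}), and Lemma 1 is proved.

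\subsection*{A.2 Successive approximations}

Here we solve (\ref{integral}). To obtain an analytic solution we iterate in a complex neighborhood of the compact set $M_R=\{x\in M:\,r(x)\leq R\}$. By (\ref{rdecay}), the paths that start in $M_R$ stay in $M_R$.

\paragraph{I. The complex domain:} The nearest-point projection onto $M\subset\mathbb R^{1+m}$ is analytic near $M$. Composing with it, we extend the analytic functions of $x$ that enter $e_I$ and $f_I$ to a real neighborhood of $M$. We then extend them holomorphically to a neighborhood of $M_R$ in $\mathbb C^{1+m}$. On $\mathbb C^{1+m}$ we use the norm $\|x\|=2|\tau|+|z|$.

By (\ref{radicand}) and compactness there are constants $\delta,L>0$ with the following property. Whenever $x'=(\tau',z')\in M_R$, $\|x-x'\|\leq\delta$ and $|u|,|\tilde u|\leq U(x')$, the radicand in (\ref{ansatz}) has positive real part, and
\begin{align}
&|e_I(z)|\leq2,&&|e_I(z)-e_I(z')|\leq L|z-z'|,\nonumber\\
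&|f_I(x,u)|\leq\tfrac32(cA)(x'),&&|f_I(x,u)-f_I(x,\tilde u)|\leq L|u-\tilde u| .\label{complex}
\end{align}
We decrease $\delta$ so that $6\delta\max_{M_R}(cA)\leq\min_{M_R}U$.

Call $(x,x')$ a \emph{close pair} if $x'\in M_R$ and $\|x-x'\|<\delta e^{-L|\tau'|}$. Let $\mathcal O$ be the set of points $x$ that occur in close pairs. It is an open neighborhood of $M_R$. Starting from a close pair, follow the two paths (\ref{path}), and let $\Delta(\sigma)=\|x_I(\sigma)-x'_I(\sigma)\|$. As long as $\Delta\leq\delta$, (\ref{complex}) gives, for almost every $\sigma$,
\[
\frac{d\Delta}{d\sigma}\leq-2|\tau-\tau'|+2|\tau-\tau'|+L|\tau'|\,|z(\sigma)-z'(\sigma)|\leq L|\tau'|\,\Delta .
\]
Hence $\Delta(\sigma)<\delta e^{-L(1-\sigma)|\tau'|}$. So the complex path exists up to $\sigma=1$, and $(x_I(\sigma),x'_I(\sigma))$ remains a close pair. The path depends holomorphically on $x$.

\paragraph{II. The iteration:} Consider the holomorphic maps $u:\mathcal O\to\mathbb C^{m+1}$ such that $|u(x)|\leq U(x')$ for every close pair. For such $u$ the right-hand side of (\ref{integral}) is holomorphic on $\mathcal O$. By (\ref{complex}) and (\ref{closing}) its modulus is at most
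\[
\frac32\left(|\tau'|+\delta\right)\int_0^1(cA)(x'_I(\sigma))\,d\sigma\leq\frac34U(x')+\frac32\,\delta\max_{M_R}(cA)\leq U(x') .
\]
Therefore the iterates $u^{(j)}$, starting from $u^{(0)}=0$, all belong to this class. The Lipschitz bound in (\ref{complex}) gives by induction
\begin{equation}
|u^{(j+1)}(x)-u^{(j)}(x)|\leq\Big(\max_{M_R}U\Big)\frac{(L|\tau|)^j}{j!}.
\end{equation}
Thus the iterates converge uniformly on $\mathcal O$ to a holomorphic solution of (\ref{integral}).

On $M_R$ the iterates are real, and their values depend neither on $R$ nor on the extensions. Since $R$ is arbitrary, the limits define one real analytic solution of (\ref{transport}) on all of $M$, with $|u|\leq U$. This completes the proof of Theorem 1.

\end{document}
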